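\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\med}{med}

\title[Sphere-of-influence graphs]{New upper bounds for the size of sphere-of-influence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sphere of influence of a point in a finite set is the closed ball around it whose radius is the distance to its nearest neighbor. Joining two points whenever these balls meet gives the closed sphere-of-influence graph. We bound the size of this graph by adapting the auxiliary functions that Bockhaus and Glazyrin introduced for average kissing numbers. For the maximum norm, this solves the edge density problem in every dimension \(d\): a graph on \(n\) points has at most \((5^d-1)n/2\) edges, and the constant is optimal. In the Euclidean plane, we lower the best known bound from \(14.5n\) to \(10n-6\). The bound \(9n\) conjectured by Avis and Horton remains open.
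\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In 1980, Toussaint \cite{Toussaint} proposed the sphere-of-influence graph as a way to describe the shape of a dot pattern, and asked whether its number of edges is linear in the number of dots. Avis and Horton \cite{AH} showed that it is. Finding the best constant has since been one of the two main open problems about these graphs, the other being the size of the largest complete one \cite{IKP}. The question has also been studied in higher dimensions and for other norms \cite{GPS}, \cite{MQ}, \cite{SossInf}, \cite{NPS}.

Let \(V\) be a set of \(n\ge2\) points in a normed space \(X\). For \(v\in V\), let \(r_v\) be the distance from \(v\) to the nearest other point of \(V\). The \textit{closed sphere-of-influence graph} of \(V\) has the edge set
\[
E(V)=\bigl\{\{u,v\}: u\ne v,\ \|u-v\|\le r_u+r_v\bigr\}.
\]
The \textit{edge density problem} asks for the supremum of the average degrees,
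\[
\sigma(X)=\sup_V\frac{2|E(V)|}{|V|}.
\]
We write \(\mathbb E^2\) for the Euclidean plane and \(\ell_\infty^d\) for \(\mathbb R^d\) with the maximum norm.

Lattices give lower bounds. A point of the hexagonal lattice has \(18\) other points within twice the minimal distance, so \(\sigma(\mathbb E^2)\ge18\). Avis and Horton conjectured that this is optimal, that is, that there are never more than \(9n\) edges. In the same way, \(\mathbb Z^d\) gives \(\sigma(\ell_\infty^d)\ge5^d-1\).

The classical upper bounds come from deleting a smallest ball repeatedly. Such a ball meets at most \(18\) others in \(\mathbb E^2\), by results of Reifenberg \cite{Reifenberg} and of Bateman and Erd\H{o}s \cite{BE}. It meets at most \(5^d-1\) others in any \(d\)-dimensional normed space. Michael and Quint \cite{MQ} sharpened the resulting edge bounds to \(17.5n\) and \((5^d-\frac32)n\), which are still about twice the lower bounds. In the plane, Soss \cite{Soss} reached \(15n\), and Ismailescu, Kim, and Park \cite{IKP} reached \(14.5n\). To our knowledge, \(14.5n\) for \(\mathbb E^2\) and \((5^d-\frac32)n\) for \(\ell_\infty^d\) are the best bounds proved so far.\footnote{The survey \cite[Section 6.3]{Swanepoel} states an edge bound with an additional factor \(\frac12\), as a consequence of the minimum degree bound of \cite{NPS}. A minimum degree bound does not yield this factor, and we know of no proof of that statement.}

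We solve the problem completely for the maximum norm.

\begin{theorem}\label{thm:cube}
For every \(d\ge1\), a closed sphere-of-influence graph on \(n\) points of \(\ell_\infty^d\) has at most \((5^d-1)n/2\) edges, and \(\sigma(\ell_\infty^d)=5^d-1\).
\end{theorem}

In the Euclidean plane we do not prove the conjecture of Avis and Horton, but we reduce the gap from \(5.5n\) to \(n\).

\begin{theorem}\label{thm:plane}
A closed sphere-of-influence graph on \(n\ge3\) points of \(\mathbb E^2\) has at most \(10n-6\) edges.
\end{theorem}

Table \ref{tab:new} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{||c c c c||}
\hline
Space & Lower Bound & Previous Upper Bound & New Upper Bound\\
\hline\hline
\(\mathbb E^2\) & 18 & 29 & 20\\
\(\ell_\infty^2\) & 24 & 47 & 24\\
\(\ell_\infty^3\) & 124 & 247 & 124\\
\(\ell_\infty^d\) & \(5^d-1\) & \(2\cdot5^d-3\) & \(5^d-1\)\\
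\hline
\end{tabular}
\medskip
\caption{Bounds for \(\sigma(X)\). The previous upper bound is from \cite{IKP} in the first row and from \cite{MQ} in the other rows.}\label{tab:new}
\end{table}

The method comes from the work of Bockhaus and Glazyrin \cite{BG} on average kissing numbers, where deleting a smallest ball also loses a factor of two. Generalizing an argument of Kuperberg and Schramm \cite{KS}, they split each edge between its ends by a freely chosen function with \(g(r)+g(1/r)\ge2\). They then bound the total weight around a single ball. We let the function depend on the full relative position of the two balls. Our local bounds are elementary and take the place of their semidefinite programs.

The only property of the radii that we use is
\begin{equation}\label{eq:mink}
\|u-v\|\ge\max\{r_u,r_v\}\qquad\text{for all }u\ne v.
\end{equation}
A finite family of balls satisfying \eqref{eq:mink} is called a \textit{Minkowski arrangement}. Both theorems hold for the intersection graph of any such family.

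Section \ref{sect:step} reviews the weights used in earlier work. In Section \ref{sect:short} we show that the short edges of a Euclidean arrangement form a planar graph. Section \ref{sect:aux} sets up auxiliary functions and describes a limitation of the method. We prove Theorem \ref{thm:cube} in Section \ref{sect:exact} and Theorem \ref{thm:plane} in Section \ref{sect:plane}.

\section{Upper bounds via step weights}\label{sect:step}

We recall the argument of Soss \cite{Soss}, normalized so that each edge has total weight \(2\). Fix \(q\ge1\). A disk receives from each disk that meets it the weight
\begin{equation}\label{eq:step}
g(r)=\begin{cases}0,& r<1/q,\\ 1,& 1/q\le r\le q,\\ 2,& r>q,\end{cases}
\end{equation}
where \(r\) is the ratio of the neighbor's radius to its own. Since \(g(r)+g(1/r)=2\), the average degree is at most the largest total weight that one disk can receive. Soss bounded this total by \(30\) for \(q=3/2\). Ismailescu, Kim, and Park \cite{IKP} bounded it by \(29\) for \(q=1.409\).

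Both proofs follow Bateman and Erd\H{o}s \cite{BE} in ordering neighbors around the central disk and adding up the angles between consecutive ones. We do the same. The difficulty is that a near neighbor and a far neighbor may lie in the same direction, which leads to a long case analysis over several annuli. We avoid it by counting the near neighbors separately.

\section{Planarity of short edges}\label{sect:short}

Throughout the paper, \(\kappa=\sqrt2-1\). In a Minkowski arrangement of Euclidean disks, call an edge \(uv\) \textit{short} if
\[
|uv|<\max\{r_u,r_v\}+\kappa\min\{r_u,r_v\},
\]
and \textit{long} otherwise.

\begin{lemma}\label{lem:short}
The short edges, drawn as segments, form a plane graph. In particular, an arrangement of \(n\ge3\) disks has at most \(3n-6\) short edges.
\end{lemma}

\begin{proof}
A short edge is covered by the interiors of its two disks, so by \eqref{eq:mink} it passes through no other center. It remains to exclude two short edges \(uv\) and \(u'v'\) that are the diagonals of a convex quadrilateral. Choose the labels so that \(r_u\ge r_v\), \(r_{u'}\ge r_{v'}\), and \(r_u\ge r_{u'}\). Scale so that \(\max\{r_v,r_{u'}\}=1\).

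Move \(u\) toward \(v\) while decreasing \(r_u\) at the same rate, until \(r_u=1\). This preserves the inequality \(|uv|<r_u+\kappa r_v\). The moving disk stays inside the original one, so \(u\) stays at distance at least \(1\) from the other three centers. In particular, \(u\) never enters the interiors of the disks around \(u'\) and \(v'\), which cover the segment \(u'v'\). Hence the two segments still cross.

Put \(r=\max\{r_v,r_{v'}\}\le1\). The sides of the quadrilateral now satisfy
\[
|v'u|,\ |uu'|,\ |u'v|\ge1,\qquad |vv'|\ge r.
\]
Since \(2\kappa+\kappa^2=1\), each diagonal has squared length less than \((1+\kappa r)^2\le1+r\).

At each of \(u\) and \(u'\), the adjacent sides have lengths \(a,b\ge1\), and
\[
a^2+b^2-(1-r)ab\ge(1+r)ab\ge1+r.
\]
By the law of cosines, these two angles are less than \(\arccos\frac{1-r}2\). At each of \(v\) and \(v'\), the adjacent sides have lengths \(a\ge1\) and \(b\ge r\), and
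\[
a^2+b^2+(1-r)ab\ge1+r^2+(1-r)r=1+r.
\]
So these two angles are less than \(\pi-\arccos\frac{1-r}2\). The four angles add up to less than \(2\pi\), a contradiction.
\end{proof}

\section{Counting edges with auxiliary functions}\label{sect:aux}

For an edge \(uv\) of a Minkowski arrangement in \(X\), the \textit{position} of \(v\) relative to \(u\) is
\[
(z,r)=\left(\frac{v-u}{r_u},\frac{r_v}{r_u}\right).
\]
It satisfies \(\max\{1,r\}\le\|z\|\le1+r\). The position of \(u\) relative to \(v\) is then \((-z/r,1/r)\). We call a set of positions \textit{symmetric} if it is invariant under this involution. The next theorem is \cite[Theorem 4.1]{BG}, with positions in place of ratios of radii.

\begin{theorem}\label{thm:aux}
Let \(\Omega\) be a symmetric set of positions. Suppose that \(g:\Omega\to[0,\infty)\) and \(M\ge0\) satisfy the following conditions.
\begin{enumerate}
\item \(g(z,r)+g(-z/r,1/r)\ge2\) for all \((z,r)\in\Omega\).
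\item \(\sum_j g(z_j,r_j)\le M\) for every finite family \((z_j,r_j)\in\Omega\) such that \(\|z_i-z_j\|\ge\max\{r_i,r_j\}\) for \(i\ne j\).
\end{enumerate}
Then a Minkowski arrangement of \(n\) balls has at most \(Mn/2\) edges with positions in \(\Omega\).
\end{theorem}

\begin{proof}
For each such edge, give each end the value of \(g\) at the position of the other end relative to it. By (1), each edge distributes at least \(2\). By \eqref{eq:mink} and (2), each ball receives at most \(M\).
\end{proof}

\begin{remark}
The bounds of Section \ref{sect:step} are the case in which \(\Omega\) contains all positions and \(g\) is given by \eqref{eq:step}.
\end{remark}

In \(\mathbb E^2\) we take for \(\Omega\) the positions of long edges. Together with Lemma \ref{lem:short}, this bounds the number of all edges by \((3+M/2)n-6\). We will obtain \(M=14\). The conjecture of Avis and Horton would follow from \(M=12\), but that value is out of reach.

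\begin{proposition}\label{prop:limit}
Let \(\Omega\) be the set of positions of long edges in \(\mathbb E^2\). If \(g\) depends only on \(|z|\) and \(r\) and satisfies the conditions of Theorem \ref{thm:aux}, then \(M\ge12.32\).
\end{proposition}

\begin{proof}
Place \(14\) disks of radius \(4/5\) evenly around the unit disk, externally tangent to it. They satisfy \eqref{eq:mink} because \(2\sin(\pi/14)>4/9\). The same holds for \(11\) disks of radius \(5/4\), because \(2\sin(\pi/11)>5/9\). The two kinds of position are reciprocal, so \(2\le M/14+M/11\).
\end{proof}

\section{Exact solution for the maximum norm}\label{sect:exact}

For \(\ell_\infty^d\) we take for \(\Omega\) the set of all positions. We attach labels to the neighbors of the unit cube, and the weight of a neighbor is the number of its labels. This is related to the counting of corners by which Soss \cite{SossInf} bounded the graphs defined by open cubes.

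\begin{proof}[Proof of Theorem \ref{thm:cube}]
For \(r>0\) consider the five sets
\[
I_0(r)=\{0\},\qquad I_{\pm1}(r)=\pm(0,r],\qquad I_{\pm2}(r)=\pm(1,1+r].
\]
Say that \((z,r)\) \textit{carries the label} \(e\in\{0,\pm1,\pm2\}^d\) if \(z_k\in I_{e_k}(r)\) for \(k=1,\ldots,d\). Let \(g(z,r)\) be the number of labels that \((z,r)\) carries.

If \(t\in I_j(r)\) and \(t'\in I_j(r')\), then \(|t-t'|<\max\{r,r'\}\). Two positions with a common label therefore satisfy \(\|z-z'\|<\max\{r,r'\}\). Thus each label is used at most once in a family as in condition (2) of Theorem \ref{thm:aux}. The zero label is never used, since \(z\ne0\). So condition (2) holds with \(M=5^d-1\).

To check condition (1), we may assume that \(r\ge1\). The five sets then cover \([-1-r,1+r]\), so \(g(z,r)\ge1\). If some coordinate satisfies \(1<|z_k|\le r\), it lies in two of the sets, and \(g(z,r)\ge2\). Otherwise, every coordinate satisfies
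\[
|z_k|/r\in[0,1/r]\cup(1,1+1/r].
\]
In this case \((-z/r,1/r)\) also carries a label, and the two weights again add up to at least \(2\).

Theorem \ref{thm:aux} now gives the upper bound. For the lower bound, take \(V=\{1,\ldots,N\}^d\) with \(N\ge2\). All radii equal \(1\), and \(2|E(V)|=(5N-6)^d-N^d\). The average degree tends to \(5^d-1\) as \(N\to\infty\).
\end{proof}

\begin{remark}
In the \(k\)-th closed sphere-of-influence graph, \(r_v\) is the distance from \(v\) to its \(k\)-th nearest neighbor. The proof of condition (1) is unchanged. Among the neighbors with a given label, a largest one contains all their centers in its interior, so there are at most \(k\) of them. Hence in \(\ell_\infty^d\) this graph has at most \(k(5^d-1)n/2\) edges. The bound for general norms in \cite{NPS} is \((5^dk-1)n\).
\end{remark}

\section{An auxiliary function for the Euclidean plane}\label{sect:plane}

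In this section \(\Omega\) is the set of positions of long edges in \(\mathbb E^2\). We construct a function \(g\) for which the weights of two neighbors force a proportional angle between them.

\subsection{Choice of the function}

We describe a position \((z,r)\) by \(x=r/|z|\) and \(y=1/|z|\). These are the radii of the neighbor and of the central disk, each divided by the length of the edge. Reversing the edge exchanges \(x\) and \(y\). A long edge satisfies
\begin{equation}\label{eq:long}
x+y\ge1,\qquad x+\kappa y\le1,\qquad \kappa x+y\le1.
\end{equation}
Adding the last two inequalities gives \(x+y\le\sqrt2<17/12\). Therefore the functions
\[
L(x)=6x-\frac{13}4,\qquad U(y)=\frac{21}4-6y
\]
satisfy \(L(x)<U(y)\) on \(\Omega\). Writing \(\med\) for the median of three numbers, we define
\[
h(x,y)=\med\left\{L(x),\frac{2x}{x+y},U(y)\right\},\qquad g(x,y)=\med\{0,h(x,y),2\}.
\]
The middle term splits an edge in proportion to the radii. The truncation by \(U\) gives weight zero to neighbors whose centers are very close to the unit circle, since these can fit between the central disk and a large neighbor. The truncation by \(L\) compensates at the other end of the edge.

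We also need the continuous nondecreasing function
\[
f(p)=\begin{cases}2p,&0\le p\le13/16,\\ L(p),&13/16\le p\le7/8,\\ 2,&7/8\le p\le1.\end{cases}
\]

\begin{lemma}\label{lem:g}
The following hold on \(\Omega\).
\begin{enumerate}
\item[(a)] \(g(x,y)+g(y,x)=2\).
\item[(b)] If \(g(x,y)>0\), then \(g(x,y)\le U(y)\).
\item[(c)] If \(g(x,y)>2x/(x+y)\), then \(g(x,y)\le L(x)\).
\item[(d)] \(g(x,y)\le f(x)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(t\mapsto2-t\) commutes with medians, and \(L(t)+U(t)=2\). This gives (a). If \(g>0\), then \(g\le h\). Moreover, \(h\le U(y)\) and \(h\le\max\{L(x),2x/(x+y)\}\), which gives (b) and (c). Finally, \(x+y\ge1\) implies \(g\le\min\{2,\max\{L(x),2x\}\}=f(x)\).
\end{proof}

Put \(\omega=\pi/14\). The main step is the following estimate.

\begin{lemma}\label{lem:angle}
Let \((z,r),(z',r')\in\Omega\) have positive weights \(g\) and \(g'\), and suppose that \(|z-z'|\ge\max\{r,r'\}\). Then the angle \(\theta\in[0,\pi]\) between \(z\) and \(z'\) is at least \(\omega(g+g')\).
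\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Consider a family as in condition (2) of Theorem \ref{thm:aux}, and discard its members of weight zero. If at most one member remains, the total weight is at most \(2\). Otherwise, order the members cyclically around the origin and apply Lemma \ref{lem:angle} to each consecutive pair. This gives \(2\pi\ge2\omega\sum_j g_j\), so condition (2) holds with \(M=14\). Condition (1) is Lemma \ref{lem:g}(a). Hence there are at most \(7n\) long edges. By Lemma \ref{lem:short}, there are at most \(3n-6\) short ones.
\end{proof}

The rest of the section proves Lemma \ref{lem:angle}.

\subsection{Reduction to a concave function}

Assume that \(|z|\ge|z'|\), and let \((x,y)\) and \((x',y')\) be the coordinates of the two positions. Set
\[
p=\frac{\max\{r,r'\}}{|z|},\qquad s=\frac{|z|}{|z'|}\ge1,\qquad w=g'.
\]
We have \(x\le p\le\max\{x,x'\}<1\), so \(g\le f(p)\). Since \(y'=sy\) and \(y\ge1-x\), we also have
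\begin{equation}\label{eq:xy}
x'\le ps,\qquad y'\ge(1-p)s,\qquad\text{and hence}\qquad\frac{x'}{x'+y'}\le p.
\end{equation}
Lemma \ref{lem:g}(b) then gives
\begin{equation}\label{eq:cap}
w\le U\bigl((1-p)s\bigr).
\end{equation}
By the law of cosines,
\[
\cos\theta\le\Phi(s):=\frac{(1-p^2)s}2+\frac1{2s}.
\]
It is therefore enough to prove that
\[
D(s,w):=\cos\bigl(\omega(f(p)+w)\bigr)-\Phi(s)\ge0.
\]
For fixed \(p\), the function \(D\) is concave on the region \(s>0\), \(0\le w\le3\). All polygons below lie in this region, so we only need to check their vertices. We begin with two kinds of points that occur repeatedly.

\medskip
\noindent\textit{Points with \(s=1\).} We claim that
\begin{equation}\label{eq:s1}
D(1,w)\ge0\quad\text{if}\quad
\begin{cases}p\le13/16\text{ and }0\le w\le2p,\text{ or}\\ p\ge13/16\text{ and }0\le w\le2.\end{cases}
\end{equation}
As \(\Phi(1)=1-p^2/2\), the claim says that \(2\sin\bigl(\omega(f(p)+w)/2\bigr)\le p\). In the first case the left side is at most \(4\omega p<p\). In the second case we may take \(w=2\). The function \(2\sin\bigl(\omega(f(p)+2)/2\bigr)-p\) increases on \([13/16,7/8]\), because \(6\omega\cos(\pi/7)>1\), and decreases afterwards. Its maximum is \(2\sin(\pi/7)-7/8<0\).

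\medskip
\noindent\textit{Points with equality in \eqref{eq:cap}.} Here \((1-p)s=Y\), where \(Y=7/8-w/6\), and
\begin{equation}\label{eq:C}
\Phi(s)=\frac{(1+p)Y}2+\frac{1-p}{2Y}.
\end{equation}
For fixed \(w\), this is a decreasing linear function of \(p\). So, as a function of \(p\), the value of \(D\) at such a point is concave on each interval where \(f\) is linear, and increasing for \(p\ge7/8\). The values at the relevant endpoints, rounded to four decimals, are as follows.
\[
\begin{array}{c c c|c c}
p&w&Y&\Phi(s)&\cos\bigl(\omega(f(p)+w)\bigr)\\ \hline
1/8&0&7/8&0.9922&0.9984\\
13/16&0&7/8&0.9001&0.9342\\
7/8&0&7/8&0.8917&0.9010\\
13/16&13/8&29/48&0.7027&0.7456\\
7/8&13/8&29/48&0.6699&0.6870
\end{array}
\]
Consequently, at a point with equality in \eqref{eq:cap},
\begin{equation}\label{eq:edge}
D(s,w)\ge0\quad\text{if}\quad
\begin{cases}w=0\text{ and }p\ge1/8,\text{ or}\\ w=13/8\text{ and }p\ge13/16.\end{cases}
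\end{equation}

\subsection{Verification}

There are four cases.

\medskip
\noindent\textit{Case 1: \(p\le13/16\) and \(w\le2p\).} We show that \(D\ge0\) on the whole polygon
\[
\Pi=\bigl\{(s,w): s\ge1,\ 0\le w\le2p,\ w\le U((1-p)s)\bigr\}.
\]
The vertices with \(s=1\) are covered by \eqref{eq:s1}. A vertex with \(s>1\) and \(w=0\) has \((1-p)s=7/8\). This forces \(p>1/8\), so \eqref{eq:edge} applies.

The only other possible vertex has \(s>1\), \(w=2p\), and \((1-p)s=1-t\), where \(t=1/8+p/3\). In particular, \(t<p\). Substituting \(Y=1-t\) in \eqref{eq:C} gives
\[
2-2\Phi(s)=p^2-(p-t)\left(p-\frac t{1-t}\right).
\]
We have \(0<p-t\le2p/3\). We also have \(t/(1-t)\ge3p/4\). Indeed, with \(p=3t-3/8\) this reads \(72t^2-49t+9\ge0\), and this quadratic has negative discriminant. Since \((4\omega)^2<0.81\), it follows that
\[
2-2\Phi(s)\ge\frac56p^2\ge(4\omega p)^2\ge2-2\cos(4\omega p).
\]
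Thus \(D\ge0\) at this vertex too.

\medskip
\noindent\textit{Case 2: \(p\le13/16\) and \(w>2p\).} By \eqref{eq:xy} and Lemma \ref{lem:g}(c), we have \(w\le L(x')\). By \eqref{eq:long} and \eqref{eq:xy}, both \(x'\le ps\) and \(x'\le1-\kappa(1-p)s\). So \((s,w)\) lies in the triangle
\[
2p\le w\le\min\bigl\{L(ps),\ L(1-\kappa(1-p)s)\bigr\}.
\]
Its apex is \(\bigl(1/u,L(p/u)\bigr)\), where \(u=\kappa+(1-\kappa)p\le1\). The height \(L(p/u)-2p\) has derivative \(6\kappa/u^2-2>0\) with respect to \(p\), and equals \(3\sqrt2-17/4<0\) at \(p=1/2\). In the present case the height is positive, so \(p>1/2\).

The left end of the base has \(s=(2p+13/4)/(6p)\ge1\). The right end has
\[
(1-p)s=\frac{11/4-2p}{6\kappa}\le\frac{21/4-2p}6,
\]
where the inequality follows from \(p\ge1/2\) and \(7/17<\kappa<1\). Hence the base lies in \(\Pi\), and \(D\ge0\) on it by Case 1.

At the apex we have \(L(p/u)\le3.5p-0.6\), because
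\[
(3.5p+2.65)u-6p\ge2.05p^2-2.998p+1.097>0.
\]
The last quadratic again has negative discriminant. It now suffices to show that
\begin{equation}\label{eq:apex}
\frac u2+\frac{1-p^2}{2u}\le\cos\bigl(\omega(5.5p-0.6)\bigr)\qquad\text{for }\ \frac12\le p\le\frac{13}{16}.
\end{equation}
As a quadratic polynomial in \(u\), the expression \(1-p^2\) has constant term \(1-\kappa^2/(1-\kappa)^2=1/2\). So the left side of \eqref{eq:apex} is \(1/(4u)\) plus a linear function, and it is convex in \(p\). The right side is concave in \(p\). To four decimals, the two sides are \(0.8839\) and \(0.8859\) at \(p=1/2\), and they are \(0.6360\) and \(0.6462\) at \(p=13/16\). This proves \eqref{eq:apex}.

\medskip
\noindent\textit{Case 3: \(p>13/16\) and \(w\le13/8\).} The point \((s,w)\) lies in the polygon defined by \(s\ge1\), \(0\le w\le13/8\), and \eqref{eq:cap}. All its vertices are covered by \eqref{eq:s1} and \eqref{eq:edge}.

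\medskip
\noindent\textit{Case 4: \(p>13/16\) and \(w>13/8\).} By Lemma \ref{lem:g}(c), either \(2x'/(x'+y')>13/8\) or \(L(x')>13/8\). The first alternative gives \(y'<3x'/13\). The second gives \(x'>13/16\), and then \(y'<3/(16\kappa)\) by \eqref{eq:long}. Either way, \(y'<1/2\). From \eqref{eq:xy} we get \((1-p^2)s\le2y'<1\), so
\[
\Phi(1)-\Phi(s)=\frac{(s-1)\bigl(1-(1-p^2)s\bigr)}{2s}\ge0.
\]
Therefore \(D(s,w)\ge D(1,w)\ge0\) by \eqref{eq:s1}.

\medskip
This completes the proof of Lemma \ref{lem:angle}, and with it the proof of Theorem \ref{thm:plane}. \qed

\end{document}
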